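\documentclass[runningheads,envcountsame]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\SAT}{\textsf{3SAT}}
\DeclareMathOperator{\inter}{int}
\spnewtheorem{observation}[theorem]{Observation}{\bfseries}{\itshape}

\title{Realizing Rotation Systems by Simple Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A rotation system of a graph prescribes the cyclic order of the edges around each vertex.
We consider the problem of deciding whether a rotation system comes from a simple drawing.
For complete graphs this can be done in polynomial time.
We prove that for general graphs it is \NP-complete, even with maximum degree five.
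In fact, it is \NP-hard to distinguish rotation systems that have a rectilinear drawing from those that have no simple drawing at all.
We also show that the maximization version admits no PTAS unless $\textsf{P}=\NP$.
In contrast, every rotation system of a connected graph with maximum degree three and more than eight vertices has a rectilinear drawing.
This answers both open questions on rotation systems listed by Schaefer, Cardinal, and Miltzow.
\end{abstract}

\section{Introduction}

A drawing of a graph is \emph{simple} (or \emph{good}) if any two edges have at most one point in common, and this point is a common endpoint or a proper crossing.
As usual, edges are Jordan arcs with no vertex in their interior, and no three edges cross at one point.
A simple drawing whose edges are line segments is \emph{rectilinear}.

A \emph{rotation system} $\rho$ of a graph $G$ assigns to each vertex a cyclic order of its neighbors, called its \emph{rotation}.
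A drawing \emph{realizes} $(G,\rho)$ if the edges leave each vertex counterclockwise in the prescribed order.
Not every rotation system has a simple realization: eight of the sixteen rotation systems of $K_4$ have none~\cite{Kyncl13}.

For complete graphs the situation is well understood.
The rotation system of a simple drawing of $K_n$ determines which edges cross~\cite{PachToth}, and it is the standard encoding in computational work on such drawings~\cite{allgood,BergoldScheucher,ChikkaturZeng}.
By results of Kyn\v{c}l~\cite{Kyncl20} and \'Abrego et al.~\cite{allgood}, a rotation system of $K_n$ has a simple realization if and only if all its subsystems on at most five vertices do.
This gives a polynomial-time test; see also~\cite{Kyncl11}.

Much less is known for other graphs.
Already for complete bipartite graphs the rotation system does not determine the crossings~\cite{CardinalFelsner,Kyncl13}.
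It is \NP-complete to decide whether there is a simple drawing with a prescribed set of crossing pairs~\cite{KratochvilMatousek}, and whether a rotation system can be drawn with at most a given number of crossings~\cite{PSS}.
Deciding whether a rotation system has a \emph{rectilinear} realization is $\exists\mathbb{R}$-complete for complete graphs~\cite{Kyncl11} and, as shown by Schaefer~\cite{Schaefer21}, for graphs whose degree is bounded by a large constant.
None of these results settles the existence of a simple realization.
In their entry on rectilinear realizability of rotation systems, Schaefer, Cardinal, and Miltzow~\cite[CG54]{compendium} list two open questions.
Is it \NP-complete to decide whether a rotation system has a simple realization?
How hard is the rectilinear problem for cubic graphs?

Our approach to the first question comes from the work of Arroyo, Derka, and Parada~\cite{ADP} on inserting edges into a given simple drawing (see also~\cite{oneedge}).
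Starting from an example of Kyn\v{c}l~\cite{Kyncl13}, they build gadgets in which an edge is confined to a few regions, because it may cross no adjacent edge and no edge twice.
Wire gadgets then propagate these restrictions.
Their gadgets rely on a drawing that is part of the input, whereas in our problem nothing is drawn in advance.
We show that, around triangles, the rotations alone confine edges in the same way.
This lets us force one triangle to lie inside another, to be disjoint from another, or to be covered by two others.

\paragraph{Our Contribution}
We answer both questions.
In Section~\ref{sec:np} we prove that simple realizability of rotation systems is \NP-complete for graphs of maximum degree five.
In Section~\ref{sec:apx} we show that the size of a largest realizable subgraph is \NP-hard to approximate within some constant factor.
In Section~\ref{sec:cubic} we prove that, apart from finitely many small graphs, all rotation systems of connected graphs of maximum degree three have rectilinear realizations.
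Thus, for cubic graphs both the rectilinear and the simple problem can be decided in linear time.

\section{Realizing a rotation system is \NP-complete}
\label{sec:np}

Our main result is the following.

\begin{theorem}\label{thm:np}
Given a graph $G$ of maximum degree five and a rotation system $\rho$ of $G$, it is \NP-complete to decide whether $(G,\rho)$ has a simple realization.
The problem remains \NP-hard under the promise that $(G,\rho)$ has either a rectilinear realization or no simple realization.
\end{theorem}

A simple drawing has at most one crossing per pair of edges.
Hence its planarization is a certificate of polynomial size, and the problem is in \NP.
For hardness we reduce from \SAT.
We first introduce the gadgets and show what they force in every simple realization.
We then show how freely they can be drawn with straight lines, and finally we combine them.

\subsection{The gadgets}

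We regard drawings as lying on the sphere $\mathbb{R}^2\cup\{\infty\}$.
A \emph{triangle} $T=(x,y,z)$ is a cyclically ordered triple of pairwise adjacent vertices.
In a simple drawing its edges form a Jordan curve, and we denote by $\Delta(T)$ the closed disk to the left of this curve.
Near $x$, this disk occupies the angle from $xy$ counterclockwise to $xz$.
The next lemma is a form of the well-known fact that a simple drawing of a $4$-cycle has at most one crossing.

\begin{lemma}\label{lem:nest}
Let $(x,y,z)$ and $(x',y,z)$ be distinct triangles in a simple drawing.
Suppose that $z,x',x$ appear in this order in the rotation of $y$, and that $x,x',y$ appear in this order in the rotation of $z$.
Then the edges $yx'$ and $zx'$ lie in the interior of $\Delta(x,y,z)$, except for $y$ and $z$.
In particular, $\Delta(x',y,z)\subseteq\Delta(x,y,z)$.
\end{lemma}

\begin{proof}
The two edges start, at $y$ and at $z$, into the disk $\Delta(x,y,z)$.
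The only side that $yx'$ may cross is $xz$, the only side that $zx'$ may cross is $xy$, and each may do so at most once.
Thus, if $x'$ is inside the disk, neither edge leaves it.
If $x'$ is outside, both crossings occur.
The initial parts of $yx'$ and $zx'$ are then arcs in the disk whose endpoints alternate along its boundary.
These arcs intersect, which is impossible for edges sharing the endpoint $x'$.
\end{proof}

We use three small gadgets, joined by wires; see Fig.~\ref{fig:gadgets}.
Each small gadget has distinguished triangles, its \emph{ports}, and at most one wire is attached to each port.
The vertices of a port carry the \emph{loads} $0$, $1$, and $2$ in some order.
The load of a vertex is the number of edges that the wire will add to it.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.78,v/.style={circle,fill,inner sep=1.2pt}]
\begin{scope}
\node[v,label=below:$p$] (p) at (0,0) {};
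\node[v,label=right:$a$] (a) at (2,1) {};
\node[v,label=above:$b$] (b) at (0,2) {};
\node[v,label=left:$d$] (d) at (-2,1) {};
\node[v] (c) at (-1,1) {};
\node at (-0.85,1.25) {$c$};
\draw (p)--(a)--(b)--(d)--(p)--(b) (p)--(c)--(d);
\draw[dashed] (a)--(c);
\node at (0,-1) {(a)};
\end{scope}
\begin{scope}[shift={(3.8,1)}]
\node[v,label=left:$p$] (p) at (0,0) {};
\node[v,label=right:$q$] (q) at (2,0) {};
\node[v,label=above:$s$] (s) at (1,1) {};
\node[v,label=below:$t$] (t) at (1,-1) {};
\draw (p)--(q)--(s)--(p)--(t)--(q);
\node at (1,-2) {(b)};
\end{scope}
\begin{scope}[shift={(9.4,0.7)}]
\node[v,label=above:$u^0_1$] (a) at (0,1.6) {};
\node[v,label=left:$u^0_2$] (b) at (-1.8,-0.8) {};
\node[v,label=right:$u^0_3$] (c) at (1.8,-0.8) {};
\node[v] (x) at (0,0.64) {};
\node[v] (y) at (-0.72,-0.32) {};
\node[v] (z) at (0.72,-0.32) {};
\draw (a)--(b)--(c)--(a) (x)--(y)--(z)--(x) (b)--(x)--(c)--(y);
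\node at (0,-1.7) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) Cover gadget. (b) Conflict gadget. (c) One round of a wire.}
\label{fig:gadgets}
\end{figure}

The \emph{cover gadget} has five vertices, whose neighbors and rotations are
\[
p\colon(a,b,c,d),\quad a\colon(b,c,p),\quad b\colon(d,p,a),\quad c\colon(a,d,p),\quad d\colon(p,c,b).
\]
Its ports are $F_0=(p,a,c)$, $F_1=(p,a,b)$, and $F_2=(p,b,d)$, with loads $(1,0,2)$, $(0,2,1)$, and $(0,1,2)$, respectively.

The \emph{conflict gadget} has four vertices, with
\[
p\colon(q,s,t),\quad q\colon(t,s,p),\quad s\colon(p,q),\quad t\colon(p,q).
\]
Its ports are $(p,q,s)$ and $(q,p,t)$, both with loads $(1,0,2)$.

The \emph{splitter} is a single triangle.
It serves as three ports, all with the same orientation, whose loads are $(0,1,2)$, $(1,2,0)$, and $(2,0,1)$.

In all three gadgets, the degree of a vertex plus the sum of its loads is at most five.

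\begin{lemma}\label{lem:gadgets}
In every simple realization of the conflict gadget, the disks of the two ports have disjoint interiors.
In every simple realization of the cover gadget, $\Delta(F_0)\subseteq\Delta(F_1)\cup\Delta(F_2)$.
\end{lemma}

\begin{proof}
For the conflict gadget, Lemma~\ref{lem:nest} gives $\Delta(s,p,q)\subseteq\Delta(t,p,q)$.
The latter disk is the complement of the interior of $\Delta(q,p,t)$.

For the cover gadget, apply Lemma~\ref{lem:nest} to $(a,p,b)$ and $(d,p,b)$.
It shows that $\Delta(F_1)$ and $\Delta(F_2)$ meet only along $pb$, so their union is a disk $\Omega$ bounded by the cycle $pabd$.
Applied to $(b,d,p)$ and $(c,d,p)$, the lemma shows that the path $pcd$ divides $\Delta(F_2)$ into $\Delta(c,d,p)$ and a disk $Q$ bounded by the cycle $pbdc$.

It remains to locate the edge $ac$.
By the rotations of $a$ and $c$, it starts in $\Delta(F_1)$ and reaches $c$ from within $Q$.
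The only edges it may cross are $pb$, $bd$, and $pd$.
Hence it leaves $\Delta(F_1)$ through $pb$ and enters $Q$.
It could then leave $Q$ only through $bd$, and it would have no way to return.
So $ac$ lies in $\Omega$, and so does the whole curve $F_0$.
The complement of $\Omega$ is connected and lies to the right of the directed edge $pa$.
It is therefore disjoint from $\Delta(F_0)$.
\end{proof}

We now define a \emph{wire from a port $S$ to a port $T$} of another gadget.
Let $N\ge 3$ be an absolute constant, fixed in Lemma~\ref{lem:drawwire} below.
The wire consists of vertex-disjoint triangles $U_k=(u^k_1,u^k_2,u^k_3)$ for $0\le k\le N$, its \emph{layers}, and of edges between consecutive layers.
Here $U_0=T$, $U_N=S$, and all other layers are new.
We call $i$ the \emph{label} of $u^k_i$, and we read labels modulo three.
The ports are labeled so that $u^0_1$ and $u^N_3$ have load $0$.

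Let $\pi_1$ list the labels by increasing load in $T$, let $\pi_N$ list them by decreasing load in $S$, and let $\pi_k=123$ for $1<k<N$.
Thus $\pi_1\in\{123,132\}$ and $\pi_N\in\{123,213\}$.
The edges are created by transforming a \emph{current triangle} from $T$ into $S$ in $N$ rounds.
In round $k$ we go through the labels $i$ in the order $\pi_k$, replace $u^{k-1}_i$ by $u^k_i$, and make $u^k_i$ adjacent to the two other vertices of the current triangle.
(The three edges of $S$ are already present and are not doubled.)

Each vertex of a port gains as many edges as its load.
For $0<k<N$, if $i$ has position $j$ in $\pi_k$ and position $j'$ in $\pi_{k+1}$, then $u^k_i$ has degree $2+(3-j)+(j'-1)\le 5$.
The rotations within the wire follow one rule:
\begin{enumerate}
\item[(W)] Around a vertex with label $i$, the neighbors with label $i+1$ appear by increasing layer, followed by the neighbors with label $i-1$ by decreasing layer.
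\end{enumerate}
At the ports we merge these orders into the existing rotations as follows, whenever the edges in question exist.
At $u^0_i$ we put $u^1_{i+1}$ directly after $u^0_{i+1}$, and $u^1_{i-1}$ directly before $u^0_{i-1}$.
At $u^N_i$ we put $u^{N-1}_{i+1}$ directly before $u^N_{i+1}$, and $u^{N-1}_{i-1}$ directly after $u^N_{i-1}$.
This agrees with (W).
Different wires are attached one at a time, in a fixed order.

\begin{lemma}\label{lem:wire}
In every simple realization of a wire from $S$ to $T$ we have $\Delta(S)\subseteq\Delta(T)$.
\end{lemma}

\begin{proof}
Consider a step that turns the current triangle $(x,y,z)$ into $(x',y,z)$.
The vertex $x'$ has the same label as $x$ and lies in a later layer.
By (W), we see $z,x',x$ around $y$ and $x,x',y$ around $z$.
So Lemma~\ref{lem:nest} applies to every step.
\end{proof}

\subsection{Drawing the gadgets with straight lines}

A \emph{placement} assigns a point of the plane to each vertex; different vertices may receive the same point.
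A vertex $v$ is \emph{settled} if its neighbors are placed at points other than $v$ and are seen from $v$ in pairwise distinct directions, in the prescribed cyclic order.

\begin{observation}\label{obs:open}
A settled vertex remains settled under every sufficiently small perturbation of the placement.
In particular, if all vertices are settled, then a generic small perturbation gives a rectilinear realization.
\end{observation}

From now on all ports are placed as nondegenerate counterclockwise triangles, and we identify them with their convex hulls.
For such a triangle $S$ and $\lambda>0$, let $\lambda\cdot S$ be its image under the homothety with ratio $\lambda$ centered at the centroid of $S$.
This operation commutes with affine maps.
The following is an approximate converse of Lemma~\ref{lem:wire}.

\begin{lemma}\label{lem:drawwire}
There are absolute constants $N\ge 3$ and $\kappa>1$ with the following property.
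Suppose that all vertices of the graph built so far are settled, and that two ports satisfy $\kappa\cdot S\subseteq\inter T$.
Then a wire from $S$ to $T$ can be attached and its new vertices placed so that all vertices are settled.
\end{lemma}

\begin{proof}
Call a round \emph{nested} if each of its three steps replaces a vertex by an interior point of the current triangle.
This is an open condition on the two layers involved.
Moreover:
\begin{enumerate}
\item[(H)] If $U_k$ is the image of $U_{k-1}$ under a homothety with ratio in $(0,1)$ and center in $\inter U_{k-1}$, then round $k$ is nested, whatever $\pi_k$ is.
\end{enumerate}
Indeed, each step moves a vertex part of the way to the center, and the center stays in the interior of the current triangle.

We first place the layers so that all rounds are nested.
After an orientation-preserving affine map, $S$ is equilateral, with center at the origin and circumradius $1$.
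By (H) and openness, there is an absolute constant $h\in\mathbb{N}$ such that a round with order $123$ is nested if it halves an equilateral triangle about its center and rotates it by at most $\pi/h$ in either direction.
We set $\kappa=2^{h+2}$ and $N=h+5$.

Let $E=(e_1,e_2,e_3)$ be the counterclockwise equilateral triangle with center at the origin and circumradius $2^{h+1}$ for which $e_3-e_2$ is a positive multiple of $u^0_3-u^0_2$.
Then $E\subseteq\kappa\cdot S\subseteq\inter T$.
Let $\varepsilon\in(0,1)$ be so small that $E$ lies in the interior of $(1-\varepsilon)\cdot T$.
Choose a positive homothet $T'=(t_1,t_2,t_3)$ of $T$ that lies in the interior of $(1-\varepsilon)\cdot T$ and contains $E$ in its interior.

Now shrink $T'$ towards $t_1$ until the line $t_2t_3$ is very close to the parallel line $e_2e_3$, without reaching it.
In the limit, $t_2,e_2,e_3,t_3$ are distinct collinear points in this order.
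Shortly before the limit we therefore have
\[
e_1\in\inter(t_1,t_2,t_3),\qquad e_2\in\inter(e_1,t_2,t_3),\qquad e_3\in\inter(e_1,e_2,t_3).
\]
So the round from $T'$ to $E$ is nested.
As layers we take
\[
T,\quad (1-\varepsilon)\cdot T,\quad T',\quad E,\quad\dots,\quad 2\cdot S,\quad (1+\varepsilon)\cdot S,\quad S,
\]
where $h$ halving and rotating rounds lead from $E$ to $2\cdot S$ with matching labels.
The first two and the last two rounds are nested by (H).

At a vertex with label $i$, the angle of the current triangle runs counterclockwise from the neighbor with label $i+1$ to the neighbor with label $i-1$.
Replacing one of these neighbors moves the corresponding side strictly into the angle.
Hence (W) holds at all vertices of the wire.
In particular, each new edge at a port lies on the required side of the port edge next to which it was inserted.
Its direction tends to the direction of that edge as $\varepsilon\to0$.
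For small $\varepsilon$ no other edge lies between the two, so the vertices of the ports are settled as well.
\end{proof}

A \emph{clause gadget} consists of two cover gadgets, with ports $F_0,F_1,F_2$ and $F'_0,F'_1,F'_2$, and a wire from $F_2$ to $F'_0$.
We call $F_0$ its \emph{main port} and $F_1,F'_1,F'_2$ its \emph{literal ports}.
By Lemmas~\ref{lem:gadgets} and~\ref{lem:wire}, every simple realization satisfies
\begin{equation}\label{eq:clause}
\Delta(F_0)\subseteq\Delta(F_1)\cup\Delta(F'_1)\cup\Delta(F'_2).
\end{equation}

\begin{lemma}\label{lem:clause}
Let $R\ge1$, and select one literal port of a clause gadget.
The two cover gadgets can be placed, with all their vertices settled, so that
\begin{enumerate}[(i)]
\item the origin lies in $\inter F_0$;
\item $\kappa\cdot F_2\subseteq\inter F'_0$; and
\item $R\cdot S$ lies in the half-plane $x>0$ for both unselected literal ports $S$.
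\end{enumerate}
\end{lemma}

\begin{proof}
All vertices of a cover gadget are settled if $pabd$ is a counterclockwise strictly convex quadrilateral and $c$ is obtained by moving $d$ slightly towards an interior point of the triangle $pbd$.

Let $Z$ be a compact set in the half-plane $x<M$, where $M>0$.
Let $\eta>0$ and $i\in\{1,2\}$.
We claim that a cover gadget can be placed with $Z\subseteq\inter F_0$ and with $F_i$ in the strip $M\le x\le M+\eta$.
We then call $F_i$ \emph{thin}.
For large $Y$, take
\begin{align*}
i=1:&\quad p=(M,-Y),\ \ a=(M+\eta,Y/2),\ \ b=(M,Y),\ \ d=(-Y,Y/2);\\
i=2:&\quad p=(M,Y),\ \ a=(-Y,-Y/2),\ \ b=(M,-Y),\ \ d=(M+\eta,-Y/2).
\end{align*}
The triangle $pad$ contains $Z$ in its interior, and so does $F_0$ if $c$ is close to $d$.
This proves the claim.
Note that $R\cdot F_i$ lies in $x>0$ if $\eta$ is small.

Suppose that $F'_1$ or $F'_2$ is selected.
Place the first cover gadget with $Z=\{(0,0)\}$ and $F_1$ thin.
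Then place the second one with $Z=\kappa\cdot F_2$ and its unselected literal port thin.

Suppose that $F_1$ is selected.
Fix a placement of the second cover gadget and a counterclockwise triangle $S_0$ with $\kappa\cdot S_0\subseteq\inter F'_0$.
Place the first cover gadget with $Z=\{(0,0)\}$, $M=1$, and $F_2$ thin.
Then transform the second one by an orientation-preserving affine map that takes $S_0$ to $F_2$.
The corners of $R\cdot F'_1$ and $R\cdot F'_2$ are fixed affine combinations of the corners of $F_2$.
So their $x$-coordinates tend to $1$ as $\eta\to0$.
\end{proof}

\subsection{Reduction from \SAT}

\begin{proof}[of Theorem~\ref{thm:np}]
Let $\phi$ be a formula with clauses $C_1,\dots,C_m$ of three literals each, where no clause contains both a variable and its negation.
Two occurrences of literals are \emph{in conflict} if one is the negation of the other.

A \emph{chain to ports $X_1,\dots,X_r$} consists of new splitters $J_1,\dots,J_r$, a wire from $J_t$ to $X_t$ for each $t\le r$, and a wire from $J_t$ to $J_{t+1}$ for each $t<r$.
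We call $J_1$ its \emph{source}.
By Lemma~\ref{lem:wire}, in a simple realization the disk of the source is contained in every $\Delta(X_t)$.
We construct $(G,\rho)$ as follows.
\begin{enumerate}
\item For each clause, take a clause gadget, with one literal port for each occurrence of a literal in the clause.
\item For each pair of occurrences in conflict, take a conflict gadget, and assign one of its ports to each of the two occurrences.
\item For each occurrence that is in some conflict, take a chain to the conflict ports assigned to it, and a wire from its literal port to the source of this chain.
\item Take one more chain, the \emph{anchor}, to the main ports of all clause gadgets.
\end{enumerate}
This takes polynomial time, and $G$ has maximum degree five.

Suppose that $(G,\rho)$ has a simple realization.
In the disk of the source of the anchor, choose a point $o$ that lies on no edge.
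Then $o$ lies in the disk of every main port.
By~\eqref{eq:clause}, in each clause we can select an occurrence whose literal port has $o$ in its disk.
If two selected occurrences were in conflict, then $o$ would lie in the interiors of both disks of their conflict gadget, contrary to Lemma~\ref{lem:gadgets}.
So all selected literals can be made true, and $\phi$ is satisfiable.

Conversely, suppose that $\phi$ has a satisfying assignment, and select one occurrence of a true literal in each clause.
We construct a rectilinear realization.
By Lemma~\ref{lem:drawwire} and Observation~\ref{obs:open}, it suffices to place the small gadgets so that their vertices are settled and $\kappa\cdot S\subseteq\inter T$ holds for every wire from $S$ to $T$.

Let $R=(2\kappa)^{3m+1}$.
Place the cover gadgets of $C_j$ as in Lemma~\ref{lem:clause}, apply the map $(x,y)\mapsto(x,\mu y)$ with $\mu>0$, and rotate by $j\pi/m$ about the origin.
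The rotations and properties (i) and (ii) are preserved.
Let $\ell_j$ be the image of the $x$-axis.
The lines $\ell_1,\dots,\ell_m$ pairwise meet only at the origin.

For each literal port $S$ of $C_j$, the triangle $R\cdot S$ converges to a segment of $\ell_j$ as $\mu\to0$.
If $S$ is unselected, this segment misses the origin by (iii).
Two occurrences in conflict lie in different clauses, and at least one of them is unselected.
So their limit segments are disjoint.
We fix $\mu$ so small that $R\cdot S$ and $R\cdot S'$ are disjoint for all such pairs of literal ports $S,S'$.

For each such pair, choose a line strictly separating $R\cdot S$ from $R\cdot S'$.
Place the vertices $p,q$ of the conflict gadget far apart on this line, in the appropriate order, and $s,t$ far away on its two sides.
In this way the two conflict ports contain $R\cdot S$ and $R\cdot S'$, respectively, in their interiors.
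Place the splitters of the chain belonging to a literal port $S$ at $J_t=(2\kappa)^t\cdot S$.
There are at most $3m$ of them, so $\kappa\cdot J_t\subseteq R\cdot S$.

Finally, choose a counterclockwise triangle $A$ with centroid at the origin, so small that $R\cdot A$ lies in the interior of every main port.
Place the splitters of the anchor at $(2\kappa)^t\cdot A$.
Now every wire satisfies the required condition.
\end{proof}

The promise in Theorem~\ref{thm:np} gives hardness for all intermediate drawing styles at once, for example for pseudolinear drawings.

\begin{corollary}
Let $\mathcal{D}$ be any class of simple drawings that contains the rectilinear drawings.
It is \NP-hard to decide whether a rotation system of a graph of maximum degree five is realized by a drawing in $\mathcal{D}$.
\end{corollary}

\section{Maximizing the number of realized edges is hard to approximate}
\label{sec:apx}

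If $(G,\rho)$ has no simple realization, we may ask for a subgraph with as many edges as possible on which the restriction of $\rho$ has one.
The next result rules out a PTAS for this problem, unless $\textsf{P}=\NP$.

\begin{theorem}\label{thm:apx}
There is an $\varepsilon>0$ for which it is \NP-hard to distinguish the following two cases for a graph $G=(V,E)$ with a rotation system $\rho$:
\begin{enumerate}[(i)]
\item $(G,\rho)$ has a rectilinear realization;
\item no subgraph with more than $(1-\varepsilon)|E|$ edges has a simple realization.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following result of Feige~\cite{Feige}.
Consider formulas in which every clause has three literals on distinct variables and every variable appears in exactly five clauses.
For some $\delta>0$, it is \NP-hard to distinguish the satisfiable formulas of this kind from those in which every assignment violates at least a $\delta$-fraction of the clauses.

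Given such a formula with $m$ clauses, we repeat the construction of Section~\ref{sec:np}, but we replace the anchor, which could be cut by deleting a few edges.
Instead, we take a new vertex $o$ and triangles $A_j=(o,a_j,b_j)$ for $1\le j\le m$.
Each $A_j$ is a port with loads $(0,1,2)$, and the rotation of $o$ is $(a_1,b_1,\dots,a_m,b_m)$.
We add a wire from $A_j$ to the main port of $C_j$.

If the formula is satisfiable, we place the gadgets as before.
We put $o$ at the origin and draw the $A_j$ as very small counterclockwise triangles in consecutive disjoint sectors around it.
Lemma~\ref{lem:drawwire} and Observation~\ref{obs:open} again give a rectilinear realization.

For the other case, we charge every edge to one clause.
The edges of a conflict gadget, and those added by its two wires, go to one of the two clauses involved.
Every other edge goes to the clause for which it was created.
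An occurrence is in at most four conflicts, so each clause is charged at most $c$ edges, for an absolute constant $c$.

Suppose that deleting $d$ edges leaves a subgraph with a simple realization.
At least $m-d$ clauses lose none of their edges.
For each of them, $o\in\Delta(A_j)$, so by Lemma~\ref{lem:wire} and~\eqref{eq:clause} we can select an occurrence whose literal port has $o$ in its disk.
The conflict gadgets between these clauses are intact, as are the chains and wires leading to them, and the vertex $o$ lies on no edge of a conflict gadget.
As before, no two selected occurrences are in conflict.
Hence some assignment satisfies at least $m-d$ clauses.
If every assignment violates at least $\delta m$ clauses, then $d\ge\delta m\ge(\delta/c)|E|$.
\end{proof}

\section{Realizing rotation systems of cubic graphs}
\label{sec:cubic}

We now show that for maximum degree three there are only finitely many obstructions, even to rectilinear realizations.

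\begin{theorem}\label{thm:cubic}
Let $G$ be a connected graph of maximum degree at most three that is not a cubic graph on at most eight vertices.
Then every rotation system of $G$ has a rectilinear realization.
\end{theorem}

Some exception is needed, as $K_4$ shows.
Components can be drawn separately, and the small cubic ones can be looked up in a table of constant size.
This gives the following.

\begin{corollary}
For graphs of maximum degree three, both rectilinear and simple realizability of a rotation system can be decided in linear time.
\end{corollary}

To prove Theorem~\ref{thm:cubic}, we partition the graph into cycles and trees and draw each part very small, so that the directions of the edges leaving it are essentially known in advance.
The parts are handled by two lemmas, proved in Appendices~\ref{ap:cycle} and~\ref{ap:tree}.

Attach new leaves to $G$ until all its vertices have degree three, and extend the rotation system arbitrarily.
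It suffices to realize the resulting graph $H$.
This graph is connected, its degrees are one and three, and it is not a cubic graph on at most eight vertices.

If a directed path or cycle passes through $u,v,w$ in this order and $x$ is the third neighbor of $v$, then the \emph{sign} of $v$ is $+$ if its rotation is $(u,w,x)$, and $-$ otherwise.
Thus the sign is $+$ when the third edge leaves to the left.
Reversing the direction changes all signs.
A cycle is \emph{constant} if it has even length and all its signs are equal.
It is an \emph{alternating square} if it has length four and its signs alternate.
All other cycles are \emph{free}.

\begin{lemma}\label{lem:cycle}
Let $C$ be an induced cycle of $H$, and replace the third edge at each of its vertices by a ray with a prescribed direction.
Then $C$ can be placed so that all its vertices are settled in each of the following cases:
\begin{enumerate}[(i)]
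\item $C$ is free;
\item $C$ is constant, and two consecutive rays have directions that are not opposite;
\item $C$ is an alternating square, and the directions of the rays are not all equal.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tree}
Let $T$ be an induced subtree of $H$.
Suppose that each edge leaving $T$ ends at a prescribed point, its \emph{target}, that no three distinct targets are collinear, and that edges leaving $T$ at the same vertex have distinct targets.
In each of the following cases, $T$ can be placed in any neighborhood of the point $z_0$ so that all its vertices are settled.
\begin{enumerate}[(i)]
\item $T$ contains a leaf of $H$, and $z_0$ is arbitrary.
\item $T$ contains no leaf of $H$, and $z_0$ lies on the line through two distinct targets $a,b$ as follows.
Let $k\ge1$ be the least number of vertices of a path in $T$ that joins an edge with target $a$ to an edge with target $b$.
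Then $z_0$ lies strictly between $a$ and $b$ if $k$ is even, and outside the segment $ab$ if $k$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:cubic}]
Starting from $H$, repeatedly delete the vertices of a shortest cycle of the remaining graph, choosing a free one whenever some shortest cycle is free.
Signs always refer to $H$.
We stop when a forest remains.
The deleted cycles and the components of this forest are the \emph{parts}.
All parts are induced subgraphs, and every edge leaving a tree part ends on a cycle part.
We need two properties.

\smallskip
\emph{(P1) If a vertex $v$ of the forest has two neighbors on a cycle part $C$, then $C$ is free and has length at most four.}
The vertex $v$ was present when $C$ was chosen, so $|C|\le\lfloor|C|/2\rfloor+2$, and hence $|C|\le4$.
Triangles are free.
If $|C|=4$, then the two neighbors $x,y$ of $v$ are opposite on $C$, since no triangle was available.
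So there were three paths of length two from $x$ to $y$, and two of them have the same sign at their middle vertex.
These two form a $4$-cycle with different signs at two opposite vertices, which is free.
By our rule, $C$ is free as well.

\smallskip
\emph{(P2) A tree part with no leaf of $H$ is adjacent to two different cycle parts.}
If the tree has $s$ vertices, then $s+2$ edges leave it.
Suppose that they all end on $C$.
Then (P1) applies, and $s+2\le|C|\le4$.
If $s+2=|C|$, then $H$ is cubic with four or six vertices, which is excluded.
Otherwise, a single vertex has three neighbors on a $4$-cycle $C$, and a triangle was available when $C$ was chosen.

\smallskip
We give each part its own point of the plane, its \emph{site}.
The sites of the cycle parts, and of the tree parts containing a leaf of $H$, are arbitrary.
In each other tree part choose, by (P2), a shortest path that joins edges leading to two different cycle parts $A$ and $B$.
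Put the site of the tree on the line through the sites of $A$ and $B$.
It lies between them if the path has an even number of vertices, and outside their segment otherwise.

We first place the free cycles.
For each of them apply Lemma~\ref{lem:cycle}(i), using the directions from its site to the sites of the adjacent parts.
After a small perturbation, no three corners of the resulting polygon are collinear.
There is a $\delta>0$ such that the vertices of every translated and scaled copy of this polygon are settled as long as all vertices of $H$ are within distance $\delta$ of their sites.
We take $\delta$ to work for all free cycles.
Place each free cycle as a very small such copy, and collapse each other cycle part to a single point, always very close to its site.
We choose the translations generically, so that different parts use different points and no three of the points used are collinear.

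Next we place the trees, using these points as targets.
By (P1), edges leaving a tree at the same vertex have distinct targets.
For a tree without a leaf of $H$, let $a,b$ be the targets at the two ends of its chosen path.
If the cycles are close enough to their sites, then there is a point $z_0$ as in Lemma~\ref{lem:tree}(ii) within distance $\delta/2$ of the site of the tree.
So Lemma~\ref{lem:tree} lets us settle all tree parts within distance $\delta$ of their sites.
Now only the vertices of the collapsed cycles are unsettled.

We expand the collapsed cycles one at a time, first the constant ones and then the alternating squares.
Before each expansion we perturb the placement, treating each collapsed cycle as one point, so that all points are distinct and no three are collinear.
Let $C$ be the next cycle, and use as rays the directions from its point to its neighbors.
No two of them are opposite, so Lemma~\ref{lem:cycle}(ii) applies if $C$ is constant.
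If $C$ is an alternating square and its four directions are equal, then its four neighbors lie on one collapsed cycle, which is another alternating square.
Then $H$ is cubic with eight vertices, which is excluded.
So Lemma~\ref{lem:cycle}(iii) applies.
In both cases, a sufficiently small copy of the polygon settles the vertices of $C$ and, by Observation~\ref{obs:open}, unsettles no other vertex.

In the end all vertices are settled, and Observation~\ref{obs:open} gives a rectilinear realization.
\end{proof}

\section{Conclusions}

We proved that deciding whether a rotation system has a simple realization is \NP-complete, and that the maximization version has no PTAS unless $\textsf{P}=\NP$.
For both simple and rectilinear drawings, realizability is \NP-hard for maximum degree five and decidable in linear time for maximum degree three.
This leaves one value of the degree.

\setcounter{problem}{0}
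\begin{problem}
How hard is it to decide whether a rotation system of a graph of maximum degree four has a simple realization?
\end{problem}

Our gadgets depend on triangles, so they give no information on bipartite graphs.

\begin{problem}
Can simple realizability of rotation systems be decided in polynomial time for bipartite graphs?
\end{problem}

\appendix

\section{Proof of Lemma~\ref{lem:cycle}}
\label{ap:cycle}

\begin{proof}
Let $C=v_1\dots v_k$, and let $e_i$ be the edge directed from $v_i$ to $v_{i+1}$, with indices modulo $k$.
We write directions as angles.
We will choose a direction $\theta$ such that no ray has direction $\theta$ or $\theta+\pi$.
Each edge $e_i$ is then either \emph{forward}, with direction $\theta+t_i$, or \emph{backward}, with direction $\theta+\pi+t_i$.
Only the order of the numbers $t_i$ will matter, so we may take them arbitrarily small.

Call $v_i$ a \emph{turn} if one of $e_{i-1},e_i$ is forward and the other is backward.
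The two cycle edges at a turn form a narrow angle that does not contain the ray.
So the turn $v_i$ gets sign $+$ if $t_i>t_{i-1}$, and sign $-$ if $t_i<t_{i-1}$.
Any other vertex gets sign $+$ exactly if its ray points to the left of the direction of travel.

We also require the following.
\begin{enumerate}
\item[$(*)$] Some forward edge has a smaller $t$-value than some backward edge, and some forward edge has a larger $t$-value than some backward edge.
\end{enumerate}
By $(*)$, the cone generated by the edge directions contains both directions perpendicular to $\theta$.
It also contains a forward and a backward vector, so it is the whole plane.
Hence some combination of the edge directions with strictly positive coefficients is zero.
Using the coefficients as edge lengths closes the polygon.
Note that $(*)$ holds whenever two consecutive turns have the same sign, because then three consecutive $t$-values are monotone.

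(i) Suppose that $k$ is odd.
Two consecutive vertices have the same prescribed sign, say $v_2$ and $v_3$.
Make every vertex except $v_1$ a turn, and choose $t_1,\dots,t_k$ successively according to the signs of $v_2,\dots,v_k$.
Then $(*)$ holds.
Replacing $\theta$ by $\theta+\pi$ changes only the sign obtained at $v_1$, so one of the two choices works.

Suppose that $k$ is even, and make every vertex a turn.
Since both signs occur, the $k$ required inequalities between cyclically consecutive $t$-values contain no directed cycle, and so they can be satisfied.
If two consecutive signs agree, then $(*)$ holds.
Otherwise the signs alternate and, as $C$ is free, $k\ge6$.
After renumbering, we need $t_i<t_{i-1}$ and $t_i<t_{i+1}$ for all odd $i$.
Up to a small positive factor, take $t_1=3$, $t_4=2$, $t_i=1$ for the other odd $i$, and $t_i=4$ for the other even $i$.
Then $t_4<t_1<t_2$ gives $(*)$.

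(ii) and (iii) After renumbering, either $v_1$ and $v_2$ have equal signs and directions that are not opposite, or they have different signs and different directions.
Make all vertices except $v_1$ and $v_2$ turns, with $e_k,e_1,e_2$ forward.
In both cases there is a nonempty open set of directions $\theta$ for which the rays at $v_1$ and $v_2$ lie on their required sides.
Choose $t_2,\dots,t_k$ according to the signs of $v_3,\dots,v_k$.
No inequality involves $t_1$, so we may choose it such that $t_3$ lies strictly between $t_1$ and $t_2$.
Since $e_3$ is backward, $(*)$ holds.
\end{proof}

\section{Proof of Lemma~\ref{lem:tree}}
\label{ap:tree}

\begin{proof}
We choose a point $z$ close to $z_0$ that is not a target and lies on no line through two targets.
Each edge leaving $T$ receives the direction from $z$ to its target, so different targets give different directions.
It suffices to assign directions to the edges of $T$ such that at every vertex the directions are distinct and in the prescribed cyclic order.
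We call such an assignment \emph{valid}.
Indeed, a tree can be placed with any prescribed edge directions, and a sufficiently small copy at $z$ is then settled.

We repeatedly use the following fact.
If two edges at a vertex of degree three have distinct directions, then the \emph{permitted} directions for the third edge form one of the two open arcs between them.

(i) Root $T$ at a leaf of $H$ and process it bottom-up.
At each vertex other than the root, give the edge to the parent a permitted direction, avoiding the finitely many that would cause a coincidence at the parent.
Leaves of $H$, including the root, impose no condition.

(ii) Let $w_1\dots w_k$ be a path as in the statement, and let $w_0$ and $w_{k+1}$ stand for the targets $a$ and $b$ at its ends.
Let $\alpha$ be the direction from $z$ to $a$.
By the choice of $z_0$, the direction from $z$ to $b$ is $\alpha+(k-1)\pi+\gamma$ for some small $\gamma\neq0$.
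The sign of $\gamma$ depends on the side of the line $ab$ that contains $z$.
We choose the side so that $\gamma$ has the prescribed sign of $w_k$ along $w_0\dots w_{k+1}$.

Let $W$ be the short closed arc between $\alpha$ and $\alpha+\gamma$, and call a direction \emph{flat} if it lies in $W\cup(W+\pi)$.
No third target lies on the line $ab$.
So, if $z$ is close enough to $z_0$, only the targets $a$ and $b$ have flat directions.

We root the branches of $T$ that hang off the path at their vertices on the path.
For a vertex $w$ off the path, let $\Phi(w)$ be the set of directions from $w$ to its parent that extend to an assignment valid at $w$ and all its descendants.
This set is open.
Call $w$ \emph{special} if two edges leave $T$ at $w$, with targets $a$ and $b$.
If there is a special vertex, then $k=1$, so the directions to $a$ and $b$ are the ends of $W$.
For a special $w$, the set $\Phi(w)$ is thus the interior of $W$ or the complement of $W$.

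We claim that $\Phi(w)$ contains a non-flat direction for every $w$ off the path that is not special.
We argue bottom-up, considering the two edges at $w$ that do not lead to its parent.
If one of them has, or can be given, a non-flat direction, then by openness we may assume that the other has a different direction.
The permitted arc then has a non-flat end, and so it contains non-flat directions.
Otherwise, each of the two edges has target $a$ or $b$, or it leads to a special child and can be given any direction from $w$ in the interior of $W+\pi$.
As $w$ is not special, at least one edge is of the second kind, and so $k=1$.
If exactly one is, the permitted arc joins $W$ to $W+\pi$.
If both are, we order their directions within $W+\pi$ so that the permitted arc is the long one.
In either case it contains non-flat directions, proving the claim.

Now consider the third edge at a vertex $w_i$ of the path.
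If it leaves $T$, its target is not $a$: for $i=1$ this would repeat a target at $w_1$, and for $i>1$ it would give a shorter path.
Likewise its target is not $b$, so its direction is non-flat.
If the third edge lies in $T$, we fix a valid assignment on its branch such that its direction from $w_i$ is non-flat, or else $k=1$ and this direction lies in $W+\pi$.

Finally, for $0\le i\le k$, give the edge from $w_i$ to $w_{i+1}$ the direction $\alpha+(i-1)\pi+t_i$, where $t_0=0$ and $t_k=\gamma$.
For $i=0$ and $i=k$ this agrees with the directions already fixed.
The two path edges at $w_i$ leave it in the directions $\alpha+(i-1)\pi+t_{i-1}$ and $\alpha+(i-1)\pi+t_i$.
Choose $t_1,\dots,t_{k-1}$ so that $t_i-t_{i-1}$ has the prescribed sign of $w_i$ for $1\le i<k$.
If these numbers are close enough to $0$, the same holds for $i=k$, and at every $w_i$ the third edge lies outside the narrow angle between the two path edges.
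Hence the assignment is valid.
\end{proof}

\end{document}
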